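\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[4]

\let\phi=\varphi
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\RO}{\mathscr{R}}
\newcommand{\dC}{d_{\mathscr{C}}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\br}[1]{\langle#1\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[All nonlocal symmetries in spectral coverings]{Spectral coverings over
five Lax integrable equations and all their nonlocal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
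The Lax pair of the 3D rdDym equation $u_{ty}=u_xu_{xy}-u_yu_{xx}$, expanded at
finitely many real values of the spectral parameter to finite or infinite
orders, defines a covering. In every such covering we find the nonlocal
symmetries and the shadows, and prove that there are no others. The same
theorems hold for the Pavlov, universal hierarchy, Veronese web and modified
Veronese web equations. For the untruncated coverings over the rdDym equation
we also find all recursion operators and all conservation laws.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The 3D rdDym equation~$\E$ is one of five nonlinear Lax integrable equations in
the classification of Ferapontov and Moss~\cite{FM}, see Table~\ref{tab:five}.
Baran, Krasil'shchik, Morozov and Voj\v{c}\'ak~\cite{BKMV1} expanded its Lax
pair at $\lambda=0$ and at $\lambda=\infty$. In the resulting coverings
$\tilde\E^+$ and $\tilde\E^-$ they found algebras of nonlocal symmetries, each
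made of one half of the Witt algebra, a loop algebra and a truncated loop
algebra. Three more equations were treated in~\cite{BKMV2} and the fifth
in~\cite{KMV}; see~\cite{KVoj} for a 4D example. The papers
\cite{BKMV1,BKMV2,KMV} construct symmetries and compute their brackets. They
present the lists as complete, but we know of no proof, there or elsewhere,
that other symmetries do not exist.

We prove completeness for a larger family of coverings. Choose finitely many
points~$p$ of the real projective $\lambda$-line and keep $n_p\le\infty$ terms
of the expansion at~$p$, with $\sum n_p\ge4$. This gives an equation~$\E_\bn$.
The five equations correspond to the five partitions of~$4$, and raising the
numbers~$n_p$ gives coverings over them, which we call \emph{spectral}.

The algebra $\sym(\E_\bn)$ is a semi-direct product
(Theorem~\ref{th:sym}). One factor consists of the rational vector fields on
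the $\lambda$-line that have poles only where $n_p=\infty$ and vanish where
$0<n_p<\infty$. The other is a sum of loop algebras, formal at the points of
the first kind and truncated at those of the second. No polynomiality,
homogeneity or bound on the jet order is assumed. In particular, the algebras
of~\cite{BKMV1} become the full ones after a formal completion, and the whole
Witt algebra acts in the Whitney product of $\tilde\E^+$ and~$\tilde\E^-$.
Theorem~\ref{th:shadows} lists all shadows in every spectral covering and says
which of them can be lifted.

The main step is Proposition~\ref{pr:cocycle}: the first cohomology of the Lax
pair has rank one over a ring of rational functions of~$\lambda$. The same
computation gives all recursion operators (Theorem~\ref{th:rec}) and all
conservation laws (Theorem~\ref{th:cl}) of the untruncated coverings over~$\E$.
We also write down a recursion operator for the symmetries of~$\tilde\E^-$,
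which was missing in~\cite{BKMV1}.

Several ingredients are known. The five equations describe Veronese
webs~\cite{GZ,DK,KP} and are related by B\"acklund
transformations~\cite{KP,MP}. The expanded Lax pair is treated as a
hydrodynamic chain in~\cite{Pav}. Shadows are built from solutions of Lax pairs
in~\cite{Ser,KMV}, and producing symmetries by splitting Laurent series is the
infinitesimal Riemann--Hilbert method, see~\cite{Tak}. The $\lambda$-derivative
of a Lax pair is viewed as a cohomology class in~\cite{Mar}.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:eq}
introduces the coverings. Symmetries and shadows are classified in
Section~\ref{sec:sym}, recursion operators in Section~\ref{sec:rec}, and
conservation laws in Section~\ref{sec:cl}.

\section{Preliminaries}\label{sec:prelim}

We use the language of~\cite{AMS,KV}. Equations are infinitely prolonged and
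have three independent variables. All statements are local: a function is a
germ, at an arbitrary fixed point, of a smooth function of finitely many
internal coordinates.

\subsection{Forms and symmetries}

Linear combinations of the total derivatives are called \emph{Cartan fields}.
They span the Cartan distribution, and they act on the module~$\Lambda$ of
\emph{Cartan $1$-forms}, its annihilator. The de~Rham differential splits as
$d_h+\dC$, and $\dC$ commutes with the total derivatives. Horizontal forms are
regarded as forms on the Cartan distribution. Thus neither they nor~$d_h$
depend on the choice of independent variables.

A \emph{symmetry} is a vector field~$\Xi$ that annihilates the independent
variables and commutes with the total derivatives. Any functions $x^1,x^2,x^3$
with independent horizontal differentials may serve as new independent
variables. Then $\Xi$ is replaced by
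\begin{equation}\label{eq:prime}
  \Xi'=\Xi-\sum_i\Xi(x^i)D_{x^i}.
\end{equation}
This preserves brackets, because Cartan fields form an ideal among the fields
that preserve the Cartan distribution.

\subsection{Coverings and shadows}

A covering $\tilde\E\to\E$ embeds the functions on~$\E$ into those
on~$\tilde\E$, compatibly with the total derivatives. Symmetries of~$\tilde\E$
are \emph{nonlocal symmetries} of~$\E$. A \emph{shadow} is a vector field
on~$\E$, with coefficients that are functions on~$\tilde\E$, which annihilates
the independent variables and commutes with the total derivatives. For a scalar
equation a shadow~$\zeta$ is identified with the solution $\phi=\zeta(u)$ of
the linearized equation. A shadow \emph{lifts} if it is the restriction of a
symmetry of~$\tilde\E$.

\subsection{Recursion operators and conservation laws}

By a \emph{recursion operator} we mean an endomorphism~$\RO$ of the
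module~$\Lambda$ that commutes with the total derivatives, that is, a fiberwise
linear morphism of the tangent covering to itself. It acts on symmetries by
$\alpha(\RO\Xi)=(\RO\alpha)(\Xi)$, $\alpha\in\Lambda$. A \emph{conservation
law} is a $d_h$-closed horizontal $2$-form modulo $d_h$-exact ones.

\section{The equations}\label{sec:eq}

\subsection{Coverings over the rdDym equation}

The Lax pair of the equation
\begin{equation}\label{eq:rdDym}
  u_{ty}=u_xu_{xy}-u_yu_{xx}
\end{equation}
consists of the commuting fields
\[
  X=D_t-(u_x-\lambda)D_x,\qquad Y=D_y-\lambda^{-1}u_yD_x .
\]
They span the kernel of the horizontal form
\[
  \omega=dx+(u_x-\lambda)\,dt+\lambda^{-1}u_y\,dy ,
\]
and $d_h\omega=\omega\wedge\omega'$, where
$\omega'=u_{xx}\,dt+\lambda^{-1}u_{xy}\,dy$.

Fix a finite set $S\subset\mathbb{R}\cup\{\infty\}$ containing $0$
and~$\infty$. Put $z_p=\lambda-p$ for finite~$p$ and $z_\infty=\lambda^{-1}$.
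For each $p\in S$ take a series $w_p=\sum_{i\ge0}w_{p,i}z_p^i$, where
\[
  w_0=y+\sum_{i\ge1}q_i\lambda^i,\qquad
  w_\infty=t-x\lambda^{-1}-u\lambda^{-2}-\sum_{i\ge1}r_i\lambda^{-i-2}.
\]
Let $\E_S$ be the system $X(w_p)=Y(w_p)=0$, $p\in S$, on the domain where
$u_y\ne0$ and $D_x(w_{p,0})\ne0$ for $p\ne0,\infty$. The equations on~$q_i$
define~$\tilde\E^+$, and those on~$r_i$ define~$\tilde\E^-$. So
$\E_{\{0,\infty\}}$ is the Whitney product of these coverings.

Write $w$ for the collection $(w_p)$. One of the equations says that $u_y=b$,
where $b=1/q_{1,x}$. Hence the system is a pair of evolution equations
\[
  w_t=(u_x-\lambda)w_x,\qquad w_y=\lambda^{-1}b\,w_x .
\]
They imply $u_y=b$ and $b_t=u_xb_x-bu_{xx}$, and by these two identities the
flows commute. Therefore $x,y,t$, the remaining coefficients~$w_{p,i}$ and all
their $x$-derivatives are internal coordinates on~$\E_S$.

\subsection{Veronese webs and spectral coverings}

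A \emph{Veronese web} on a $3$-manifold is a form
$\omega=\lambda^{-1}\omega_{-1}+\omega_0+\lambda\omega_1$, defined up to a
factor independent of~$\lambda$, such that the $\omega_i$ are a coframe and
$\omega\wedge d\omega=0$. Put $\varepsilon_p=1$ for $p=0,\infty$ and
$\varepsilon_p=0$ otherwise. The form $\omega^p=z_p^{\varepsilon_p}\omega$ is
regular and nonzero at $z_p=0$.

A \emph{divisor} is a collection $\bn=(n_p)$, $p\in\mathbb{R}\cup\{\infty\}$,
of numbers $n_p\in\{0,1,\dots,\infty\}$ with finite support and $\sum n_p\ge4$.
An \emph{$\bn$-marking} of a web is a collection of series
$w_p=\sum_{0\le i<n_p}w_{p,i}z_p^i$ such that $dw_{p,0}\ne0$ whenever $n_p>0$,
and
\begin{equation}\label{eq:mark}
  dw_p\wedge\omega^p\equiv0\pmod{z_p^{n_p}}.
\end{equation}
Here and below $z_p^\infty=0$.

\begin{proposition}\label{pr:web}
Consider an $\bn$-marked web.

\textup{(a)} If $0\le k_p\le n_p$ and $\sum k_p=3$, then the
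functions~$w_{p,i}$, $i<k_p$, are local coordinates.

\textup{(b)} If a form $\tilde\omega=\lambda^{-1}\tilde\omega_{-1}
+\tilde\omega_0+\lambda\tilde\omega_1$ also satisfies~\eqref{eq:mark} at a
point, then at this point $\tilde\omega=k\omega$ with $k$ independent
of~$\lambda$.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:mark} says that $dw_p$ is an invertible multiple
of~$\omega^p$ modulo~$z_p^{n_p}$. If a vector~$V$ annihilates the three
functions in~(a), then the quadratic polynomial $\lambda\omega(V)$ has three
zeros on the projective line, counted with multiplicity. So it vanishes, and
$V=0$.

In~(b), all components of the quartic $\lambda^2\tilde\omega\wedge\omega$ have
four common zeros. Hence it equals $\Delta(\lambda)\sigma$, where $\Delta\ne0$
and the $2$-form~$\sigma$ does not depend on~$\lambda$. Since
$\sigma\wedge\omega=0$ for all~$\lambda$, we get $\sigma=0$. Thus
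$\tilde\omega=k\omega$, and $k\lambda^{-1}$, $k$, $k\lambda$ all lie in the
span of $\lambda^{-1},1,\lambda$. So $k$ does not depend on~$\lambda$.
\end{proof}

Take three functions from~(a) as independent variables $x^1,x^2,x^3$. By~(b)
and Cramer's rule, the web has a representative~$\tilde\omega$ whose
coefficients are functions of the first derivatives of the other~$w_{p,i}$. So
the $\bn$-marked webs are the solutions of a differential equation on these
unknowns. We denote it by~$\E_\bn$.

Table~\ref{tab:five} lists the cases with $\sum n_p=4$, up to projective
changes of~$\lambda$. Each form in it satisfies~\eqref{eq:mark} for any
function $u(x,y,t)$. By~(b) it defines the web, and $\omega\wedge d\omega=0$ is
the listed equation. The equations are considered on the open dense sets where
the $\omega_i$ are independent.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
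\begin{tabular}{|l|l|}
\hline
rdDym & $u_{ty}=u_xu_{xy}-u_yu_{xx}$\\
$3+1$ & $w_\infty=t-x\lambda^{-1}-u\lambda^{-2},\quad w_0=y$\\
 & $dx+(u_x-\lambda)\,dt+\lambda^{-1}u_y\,dy$\\
\hline
Pavlov & $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$\\
$4$ & $w_\infty=t+y\lambda^{-1}+x\lambda^{-2}+u\lambda^{-3}$\\
 & $dx+(\lambda^2-\lambda u_x-u_y)\,dt+(\lambda-u_x)\,dy$\\
\hline
Universal hierarchy & $u_{yy}=u_tu_{xy}-u_yu_{tx}$\\
$2+2$ & $w_\infty=x+u\lambda^{-1},\quad w_0=t-\lambda y$\\
 & $dx+(\lambda^{-1}u_t-\lambda^{-2}u_y)\,dt+\lambda^{-1}u_y\,dy$\\
\hline
Modified Veronese web & $u_{ty}=u_tu_{xy}-u_yu_{tx}$\\
$2+1+1$ & $w_\infty=x+u\lambda^{-1},\quad w_0=y,\quad w_{-1}=t$\\
 & $dx+(\lambda+1)^{-1}u_t\,dt+\lambda^{-1}u_y\,dy$\\
\hline
Veronese web & $(c-b)u_xu_{ty}+(a-c)u_yu_{tx}+(b-a)u_tu_{xy}=0$\\
$1+1+1+1$ & $w_\infty=u,\quad w_a=x,\quad w_b=y,\quad w_c=t$\\
 & $(\lambda-a)^{-1}u_x\,dx+(\lambda-b)^{-1}u_y\,dy+(\lambda-c)^{-1}u_t\,dt$\\
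\hline
\end{tabular}
\medskip
\caption{The five equations, their markings, and the forms~$\omega$ up to a
factor depending on~$\lambda$ only}
\label{tab:five}
\end{table}

By the Frobenius theorem, a solution~$w_p$ of~\eqref{eq:mark} is determined by
its restriction to a curve transversal to the kernel of $\omega^p|_{z_p=0}$.
This restriction is arbitrary, subject to $dw_{p,0}\ne0$, and the same holds
for formal solutions. Hence for divisors $\bm\le\bn$, forgetting coefficients
defines a covering $\E_\bn\to\E_\bm$. These are the spectral coverings. For
example, $(n_0,n_\infty)=(\infty,3)$ gives~$\tilde\E^+$, and
$(n_0,n_\infty)=(1,\infty)$ gives~$\tilde\E^-$. Taking $n_p=\infty$ for all
$p\in S$ gives~$\E_S$.

From now on $S$ contains the supports of all divisors in question, and
$x,y,t,u,\omega$ refer to~$\E_S$. We write $\F$ for the algebra of functions
on~$\E_S$ and $\F_\bn\subset\F$ for that of~$\E_\bn$. The latter consists of
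the smooth functions of~$w_{p,i}$, $i<n_p$, and of their derivatives with
respect to $x^1,x^2,x^3$.

\subsection{Cartan forms}

Let $R$ be the ring of real rational functions of~$\lambda$ all of whose poles
lie in~$S$. Put
\[
  \F_R=\F\otimes R,\qquad \hat\F=\bigoplus_{p\in S}\F((z_p)),\qquad
  \hat\F_+=z_\infty\F[[z_\infty]]\oplus\bigoplus_{p\ne\infty}\F[[z_p]].
\]
Laurent expansion embeds $\F_R$ into~$\hat\F$, and partial fractions give
$\hat\F=\F_R\oplus\hat\F_+$. We write $h=h_R+h_+$ accordingly. The map
\[
  \Res h=-\sum_{p\in S}\res_p h_p\,d\lambda
\]
vanishes on~$\F_R$ and on products of two elements of~$\hat\F_+$.

We have $d_hw=w_x\omega$. The element $w_x\in\hat\F$ is invertible and has a
zero of order~$\varepsilon_p$ at~$p$. Put $c=\lambda^{-2}u_y$. Differentiating
the Lax pair gives
\begin{equation}\label{eq:diff}
\begin{aligned}
  X(w_x)&=u_{xx}w_x, &\qquad Y(w_x)&=\lambda^{-1}u_{xy}w_x,\\
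  X(w_\lambda)&=-w_x, & Y(w_\lambda)&=-cw_x .
\end{aligned}
\end{equation}
For $s\in\mathbb{Z}$ the operators
\[
  X_s=X+su_{xx}=w_x^{-s}\circ X\circ w_x^s,\qquad
  Y_s=Y+s\lambda^{-1}u_{xy}=w_x^{-s}\circ Y\circ w_x^s
\]
commute, both on functions and on Cartan forms. The series
$\vartheta=w_x^{-1}\dC w$ satisfies
\begin{equation}\label{eq:theta}
  X_1(\vartheta)=D_x(\dC u),\qquad Y_1(\vartheta)=\lambda^{-1}D_y(\dC u).
\end{equation}
Write $X_1=D_t-L$ and $Y_1=D_y-M$, so that
\[
  L=(u_x-\lambda)D_x-u_{xx},\qquad M=\lambda^{-1}(u_yD_x-u_{xy}).
\]
To an operator $P=\sum_jP_jD_x^j$ with $P_j\in\F_R$ we assign the Cartan form
\[
  \br{P}=\Res P(\vartheta).
\]

\begin{proposition}\label{pr:forms}
The map $P\mapsto\br P$ is an isomorphism of $\F$-modules
$\F_R[D_x]\to\Lambda$. One has $\br1=\dC u$ and
\[
  D_x\br P=\br{D_x\circ P},\quad D_t\br P=\br{P_t+P\circ L},\quad
  D_y\br P=\br{P_y+P\circ M},
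\]
where $P_t$ and $P_y$ are obtained by differentiating the coefficients of~$P$.
\end{proposition}

\begin{proof}
The series $\vartheta_p$ is regular for finite~$p$, and
$\vartheta_\infty=z_\infty\dC u+\cdots$. The coefficients of~$\vartheta$ are
related to the nonzero forms $\dC w_{p,i}$ by an invertible triangular
transformation. So they and their $x$-derivatives are a basis of~$\Lambda$. Up
to sign, these coefficients are the forms $\br{z_p^{-i-1}}$, $p\ne\infty$, and
$\br{\lambda^i}$, where $i\ge0$. The functions in brackets are a basis of~$R$,
which proves the first claim. The formulas follow from~\eqref{eq:theta}, whose
right-hand sides are rational and so do not contribute to~$\Res$.
\end{proof}

In particular, $\dC u_x=\br{D_x}$ and $\dC u_y=\br M$. The \emph{order}
of~$\br P$ is the order of~$P$. We shall need a second copy~$\mu$ of the
spectral parameter; a superscript~$\mu$ means that $\lambda$ is replaced
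by~$\mu$. If $P$ has order at most~$k$, then Proposition~\ref{pr:forms} gives
\begin{equation}\label{eq:symbol}
\begin{aligned}
  X_s^\mu\br P&=\Big\langle(\mu-\lambda)P_kD_x^{k+1}
     +\big(X^\mu_{s+k-1}(P_k)+*\big)D_x^k+\cdots\Big\rangle,\\
  Y_s^\mu\br P&=\Big\langle(\mu-\lambda)\frac{u_y}{\lambda\mu}P_kD_x^{k+1}
     +\big(Y^\mu_{s+k-1}(P_k)+*\big)D_x^k+\cdots\Big\rangle .
\end{aligned}
\end{equation}
Here the stars are multiples of $\mu-\lambda$, and the dots have lower order.

\section{Symmetries}\label{sec:sym}

We construct an algebra of symmetries of~$\E_S$, prove that it induces every
shadow, and then determine which of its elements descend to~$\E_\bn$.

\subsection{Construction of nonlocal symmetries}

Let $\V$ be the Lie algebra of germs of vector fields $h(w)\partial_w$ on the
line. For the point~$p$, the germs are taken at the value of~$w_{p,0}$.
Consider the Lie algebra
\[
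  \g=R\,\partial_\lambda\ltimes\bigoplus_{p\in S}\V((z_p)).
\]
Its elements are the fields $a=v\partial_\lambda+f\partial_w$, where $v\in R$
and $f=(f_p(z_p,w))$. Put
\[
  Q_a=f(z,w)-vw_\lambda\in\hat\F,
\]
where $f_p(z_p,w_p)$ is defined by Taylor expansion at~$w_{p,0}$. Let $\Xi_a$
be the vector field that annihilates $x,y,t$ and satisfies
$\br P(\Xi_a)=\Res P(Q_a/w_x)$ for all~$P$. Then
\begin{equation}\label{eq:Xi}
  \Xi_a(w)=w_x\,(Q_a/w_x)_+,\qquad \Xi_a(u)=\Res(Q_a/w_x).
\end{equation}

\begin{proposition}\label{pr:hom}
\textup{(a)} The map $a\mapsto\Xi_a$ is a homomorphism $\g\to\sym(\E_S)$.

\textup{(b)} If $g\in\F_R$ and $Q_a+gw_x$ has no poles, then
$Q_a+gw_x=(\Xi_a+V)(w)$ for a Cartan field~$V$ independent of~$\lambda$.
\end{proposition}

\begin{proof}
By~\eqref{eq:diff}, the elements $X_1(Q_a/w_x)=v$ and $Y_1(Q_a/w_x)=vc$ are
rational. So the functions $\Res P(Q_a/w_x)$ obey the same differentiation
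rules as the forms~$\br P$. Hence contraction with~$\Xi_a$ commutes with the
total derivatives, and $\Xi_a$ is a symmetry.

Write $\Xi_a(w)=Q_a-g_aw_x$ with $g_a\in\F_R$, and put
$N_a=\partial_wf-v\partial_\lambda$. Then $D_xQ_a=N_a(w_x)$ and
$\Xi_b(Q_a)=N_a(\Xi_b(w))$. Modulo $\F_Rw_x$ we obtain
\[
  \Xi_a\Xi_b(w)\equiv N_b(Q_a)-g_aD_xQ_b-g_bD_xQ_a+g_ag_bw_{xx}.
\]
Hence $[\Xi_a,\Xi_b](w)\equiv N_b(Q_a)-N_a(Q_b)=Q_{[a,b]}$. The left-hand side
lies in $w_x\hat\F_+$, so it equals $\Xi_{[a,b]}(w)$.

In~(b), the product $(g+g_a)w_x$ has no poles. So $g+g_a$ is a combination of
$\lambda^{-1},1,\lambda$, and it equals $\omega(V)$ for some~$V$. Finally,
$V(w)=\omega(V)w_x$.
\end{proof}

\subsection{Cohomology of the Lax pair}

Put $\rho=cu_{xx}-\lambda^{-1}u_{xy}$ and
\[
  Z_s=cX_s-Y_s=Z_0+s\rho .
\]
Equation~\eqref{eq:rdDym} gives $X(c)=-\rho$, and therefore
\begin{equation}\label{eq:shift}
  X_s(cg)-Y_s(g)=Z_{s-1}(g).
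\end{equation}

\begin{proposition}\label{pr:transport}
Let $g\in\F_R$ and $Z_s(g)=0$. Then $g=0$ if $s\ne0$, and $g\in R$ if $s=0$.
\end{proposition}

\begin{proof}
Fix a real number $\mu\notin S$. It suffices to show that $g^\mu\in\F$ is zero
or constant, respectively. For $h\in\F$ with $\dC h=\br H$ we have
\[
  \dC Z_0^\mu(h)=Z_0^\mu\br H+\mu^{-2}\big(X^\mu(h)+\mu h_x\big)\br M
  -\mu^{-2}u_yh_x\br{D_x}.
\]
Put $\gamma=u_y/(\lambda\mu^2)$. If $H$ has order~$k$, then
by~\eqref{eq:symbol} the first term has order $k+1$ and leading coefficient
$-\gamma(\lambda-\mu)^2H_k$. The other two terms have order at most one, and
their joint coefficient at~$D_x$ is $\gamma\big(X^\mu(h)+(\mu-\lambda)h_x\big)$.

Let $s\ne0$. Near a point where $g^\mu\ne0$, the function $h=\ln|g^\mu|$
satisfies $Z_0^\mu(h)=-s\rho^\mu$. The form $\dC\rho^\mu$ has order two and
leading coefficient $\gamma(\lambda-\mu)$. So $H$ has order at most one and
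$(\lambda-\mu)H_1=s$. This is impossible, since $H_1$ is regular at
$\lambda=\mu$.

Let $s=0$ and $h=g^\mu$. Then $H=H_0$ and
\[
  (\lambda-\mu)^2H_0=X^\mu(h)+(\mu-\lambda)h_x .
\]
Since $H_0$ is regular at~$\mu$, we get $X^\mu(h)=h_x=H_0=0$. Then also
$Y^\mu(h)=0$, and so $dh=0$.
\end{proof}

An \emph{$s$-cocycle} is a pair $(\xi,\eta)\in\F_R^2$ with
$X_s(\eta)=Y_s(\xi)$.

\begin{proposition}\label{pr:cocycle}
Every $1$-cocycle can be written uniquely as
\[
  \xi=X_1(g)+v,\qquad \eta=Y_1(g)+vc,\qquad g\in\F_R,\quad v\in R .
\]
\end{proposition}

\begin{proof}
For later use we start with an $s$-cocycle, $s\ne0$. Write
$\dC\xi^\mu=\br A$ and $\dC\eta^\mu=\br B$. The coefficients of $A$ and~$B$ lie
in $\F\otimes R\otimes R$, with variables $\lambda$ and~$\mu$. Applying $\dC$
to the cocycle condition gives
\begin{equation}\label{eq:ABC}
  X_s^\mu\br B-Y_s^\mu\br A+\br C=0,
\end{equation}
where
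\[
  C=s\eta^\mu D_x^2-\eta_x^\mu D_x
    -\mu^{-1}\big(s\xi^\mu D_x-\xi_x^\mu\big)\circ M .
\]
From now on we use only~\eqref{eq:ABC}. Let $A$ and $B$ have order at most~$k$,
where $k\ge2$. By~\eqref{eq:symbol}, the coefficient at $D_x^{k+1}$ gives
$B_k=u_yA_k/(\lambda\mu)$. Denote restriction to $\mu=\lambda$ by a bar, so
that $\bar B_k=c\bar A_k$. By~\eqref{eq:symbol} and~\eqref{eq:shift}, the
restricted coefficient at~$D_x^k$ gives
\begin{equation}\label{eq:top}
  Z_{s+k-2}(\bar A_k)=-\bar C_k=
  \begin{cases}0,&k>2,\\ s(c\xi-\eta),&k=2.\end{cases}
\end{equation}

\emph{Lowering the order.} Suppose that $k>2$ and $\bar A_k=0$. Then
$A_k=(\mu-\lambda)e$ with $e\in\F\otimes R\otimes R$. Subtract
$X_s^\mu\br{eD_x^{k-1}}$ from~$\br A$ and $Y_s^\mu\br{eD_x^{k-1}}$
from~$\br B$. This preserves~\eqref{eq:ABC}, because $X_s^\mu$ and $Y_s^\mu$
commute. By~\eqref{eq:symbol}, both orders become at most $k-1$.

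\emph{The last step.} Suppose that $k=2$, and put $g=\bar A_2/s$.
By~\eqref{eq:top}, the cocycle $(\xi-X_s(g),\eta-Y_s(g))$ has the form $(v,cv)$
with $v\in\F_R$. By~\eqref{eq:shift}, $Z_{s-1}(v)=0$.

Now let $s=1$. For $k>2$, Equation~\eqref{eq:top} and
Proposition~\ref{pr:transport} give $\bar A_k=0$. So we can lower the order to
two. Then $Z_0(v)=0$, whence $v\in R$. For uniqueness, if $\xi=\eta=0$, then
$Z_1(g)=c\xi-\eta=0$. So $g=0$ and $v=0$.
\end{proof}

We also need the first integrals of the Lax pair at the points of~$S$.

\begin{proposition}\label{pr:integrals}
Let $p\in S$, $0\le N\le\infty$ and $G\in\F((z_p))$. If
$d_hG\wedge\omega^p\equiv0\pmod{z_p^N}$, then
$G\equiv f(z_p,w_p)\pmod{z_p^N}$ for some $f\partial_w\in\V((z_p))$.
\end{proposition}

\begin{proof}
Let $hz_p^j$, $j<N$, be the lowest term of~$G$. Then
$d_hh\wedge d_hw_{p,0}=0$. It suffices to show that $h=f_j(w_{p,0})$, for then
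we can subtract $z_p^jf_j(w_p)$ and repeat.

If $p=0$, then $D_x(h)=D_t(h)=0$. Since $D_x$ is injective on~$\Lambda$, we get
$\dC h=0$ and $h=f_j(y)$. In the same way $h=f_j(t)$ if $p=\infty$. For
other~$p$, put $\mu=p$ and $\dC h=\br H$. From $X^\mu(h)=0$ we get
$X^\mu\br H=h_x\br{D_x}$. By~\eqref{eq:symbol}, $H=-h_xz_p^{-1}$, that is,
\[
  \dC h=\frac{h_x}{D_x(w_{p,0})}\,\dC w_{p,0}.
\]
The same relation holds for~$d_h$. So $dh$ is proportional to the differential
of the coordinate~$w_{p,0}$.
\end{proof}

\subsection{Shadows and their lifts}

Fix a divisor~$\bm$ and independent variables $x^1,x^2,x^3$ of~$\E_\bm$. Let
$\Xi_a'$ be given by~\eqref{eq:prime}, and put
\[
  \mathfrak{k}_\bm=\bigoplus_{p\in S}z_p^{m_p}\V[[z_p]]\subset\g .
\]

\begin{proposition}\label{pr:complete}
Every shadow $\zeta\colon\F_\bm\to\F$ is the restriction of~$\Xi_a'$ for some
$a\in\g$. This restriction vanishes if and only if $a\in\mathfrak{k}_\bm$.
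\end{proposition}

\begin{proof}
Choose a representative $\tilde\omega=k\omega$, with $k\in\F$ invertible, whose
coefficients in the basis~$dx^i$ are defined over~$\F_\bm$. Let $\zeta$ act on
horizontal forms coefficientwise in this basis. This action commutes
with~$d_h$. Put $\beta=k^{-1}\zeta(\tilde\omega)$. Applying $\zeta$ to
$\tilde\omega\wedge d_h\tilde\omega=0$ gives
\[
  0=\beta\wedge d_h\omega+\omega\wedge d_h\beta
   =\omega\wedge(d_h\beta+\omega'\wedge\beta).
\]
Evaluation on $D_x,X,Y$ shows that $(\beta(X),\beta(Y))$ is a $1$-cocycle. Take
$g$ and~$v$ from Proposition~\ref{pr:cocycle} and put $G=gw_x-vw_\lambda$.
By~\eqref{eq:diff}, the form $w_x\beta-d_hG$ vanishes on $X$ and~$Y$, so it is
a multiple of~$\omega$.

Let $\zeta(w_p)=\sum_{i<m_p}\zeta(w_{p,i})z_p^i$. Applying $\zeta$
to~\eqref{eq:mark}, written with~$\tilde\omega$, gives
\[
  \big(d_h\zeta(w_p)-w_{p,x}\beta\big)\wedge\omega^p\equiv0\pmod{z_p^{m_p}} .
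\]
This holds for $m_p=0$ too, because $w_x\beta$ has no poles. Hence
Proposition~\ref{pr:integrals} applies to $\zeta(w_p)-G_p$ and yields a
series~$f_p$. For $a=v\partial_\lambda+f\partial_w$ we obtain
\[
  \zeta(w_p)\equiv(Q_a+gw_x)_p\pmod{z_p^{m_p}},\qquad p\in S .
\]
In particular, $Q_a+gw_x$ has no poles. By Proposition~\ref{pr:hom}(b), some
field $\Xi_a+V$ agrees with~$\zeta$ on all $w_{p,i}$ with $i<m_p$. It
annihilates the~$x^i$, so it equals~$\Xi_a'$. Both $\Xi_a'$ and~$\zeta$ commute
with the~$D_{x^i}$, so they agree on~$\F_\bm$.

If $a\in\mathfrak{k}_\bm$, the last argument with $g=0$ and $\zeta=0$ shows
that $\Xi_a'$ vanishes on~$\F_\bm$. Conversely, let $\Xi_a'$ vanish
on~$\F_\bm$, and write $\Xi_a'(w)=Q_a+gw_x$ with $g\in\F_R$. Applying $\Xi_a'$
to $d_hw\wedge\tilde\omega=0$ shows that $X$ and $Y$ annihilate $Q_a+gw_x$.
Thus $X_1(g)+v=Y_1(g)+vc=0$, and $g=v=0$ by Proposition~\ref{pr:cocycle}. Then
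$f_p\equiv0\pmod{z_p^{m_p}}$ for all~$p$.
\end{proof}

Write $v\partial_\lambda=v_p\,\partial/\partial z_p$, and let $\ord$ denote the
lowest exponent in a Laurent series. For $\bm\le\bn$, let
$\g_{\bm,\bn}\subset\g$ be defined by the conditions
\begin{equation}\label{eq:orders}
  \ord f_p\ge m_p-n_p,\qquad \ord v_p\ge m_p-\max(n_p-1,0),
\end{equation}
imposed at all $p\in S$ with $n_p<\infty$.

\begin{proposition}\label{pr:descent}
One has $\Xi_a'(\F_\bm)\subset\F_\bn$ if and only if $a\in\g_{\bm,\bn}$.
\end{proposition}

\begin{proof}
Let $\Xi_a'(\F_\bm)\subset\F_\bn$ and $b\in\mathfrak{k}_\bn$. The field
$\Xi_b'$ vanishes on~$\F_\bn$, so $[\Xi_a',\Xi_b']$ vanishes on~$\F_\bm$. Hence
$[a,b]\in\mathfrak{k}_\bm$. For $b=z_p^kh(w)\partial_w$ with $k\ge n_p$, this
means that
\[
  kz_p^{k-1}v_ph+z_p^k(f_p\,\partial_wh-h\,\partial_wf_p)\equiv0
  \pmod{z_p^{m_p}} .
\]
The choices $h=1$ and $h=w$ give $z_p^kf_p\equiv0$ and then
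$kz_p^{k-1}v_p\equiv0$. Taking $k=n_p$ in the first congruence and
$k=\max(n_p,1)$ in the second, we get~\eqref{eq:orders}.

Conversely, let $a\in\g_{\bm,\bn}$. For each $p$ with $n_p>0$ choose
$V_p\in\{D_{x^1},D_{x^2},D_{x^3}\}$ with $V_p(w_{p,0})\ne0$. Let $g_p\in\F_R$
be the sum of the terms of $(Q_a)_p/V_p(w_p)$ with negative powers of~$z_p$.
At the points with $n_p=0$ the series $(Q_a)_p$ is regular. Therefore
\[
  W=Q_a-\sum_pg_pV_p(w)=Q_a-\sum_pg_p\,\omega(V_p)\,w_x
\]
has no poles, and $W=(\Xi_a+V)(w)$ by Proposition~\ref{pr:hom}(b).

We claim that the coefficients of~$W_p$ of degree less than~$m_p$ lie
in~$\F_\bn$. If $n_p=\infty$, all coefficients of $w_p$, $(Q_a)_p$ and $g_p$
lie in~$\F_\bn$. If $0<n_p<\infty$, put $d=n_p-m_p$. By~\eqref{eq:orders}, the
series $(Q_a)_p$ has a pole of order at most~$d$, and its coefficient of
degree~$j$ involves only the $w_{p,i}$ with $i\le j+d$. So $g_p$ has a pole of
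order at most~$d$ and coefficients in~$\F_\bn$. The other~$g_{p'}$ are regular
at~$p$. Thus, apart from the coefficients of the~$g_{p'}$, the part of~$W_p$ in
question involves only the $w_{p,i}$ with $i<m_p+d=n_p$ and their derivatives.
This proves the claim.

So $\Xi_a+V$ maps all $w_{p,i}$ with $i<m_p$, including the~$x^j$,
into~$\F_\bn$. The same is then true of
$\Xi_a'=\Xi_a+V-\sum_j(\Xi_a+V)(x^j)D_{x^j}$. Since $\Xi_a'$ commutes with
the~$D_{x^j}$, it maps $\F_\bm$ into~$\F_\bn$.
\end{proof}

\begin{theorem}\label{th:shadows}
Let $\bm\le\bn$ be divisors. The map $a\mapsto\Xi_a'|_{\F_\bm}$ identifies
$\g_{\bm,\bn}/\mathfrak{k}_\bm$ with the space of all shadows in the covering
$\E_\bn\to\E_\bm$. Such a shadow lifts to a symmetry of~$\E_\bn$ if and only if
$f_p$ is regular and $v\partial_\lambda$ vanishes at every point~$p$ with
$0<n_p<\infty$. If $n_p\in\{m_p,\infty\}$ for all~$p$, then every shadow lifts.
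\end{theorem}

\begin{proof}
The first claim combines Propositions~\ref{pr:complete} and~\ref{pr:descent}.
Applied with $\bm=\bn$, it shows that the symmetries of~$\E_\bn$ come exactly
from~$\g_{\bn,\bn}$. Since $\mathfrak{k}_\bm\subset\g_{\bn,\bn}$, the shadow
of~$a$ lifts if and only if $a\in\g_{\bn,\bn}$, which is the stated condition.
Under the last hypothesis, $\g_{\bm,\bn}=\g_{\bn,\bn}$.
\end{proof}

Thus every shadow of the rdDym equation in a spectral covering has the form
\[
  \phi=\sum_{p\in S}\res_p
  \frac{v\,w_{p,\lambda}-f_p(z_p,w_p)}{w_{p,x}}\,d\lambda .
\]
For $f=0$ and $v=1$, $-\lambda$, $\lambda^2$ this gives $q_1u_y+x$, $xu_x-2u$
and $3r_1+xu_t-2uu_x$, the shadows $\psi_{-1}$, $\psi_0$, $\psi_1$
of~\cite{BKMV1}.

\subsection{The Lie algebra structure}

Let $\W_\bn$ be the algebra of real rational vector fields on the projective
line that have poles only at the points with $n_p=\infty$ and vanish at all
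points with $0<n_p<\infty$. By Theorem~\ref{th:shadows} and
Proposition~\ref{pr:hom}(a), the Lie algebra $\sym(\E_\bn)$ is isomorphic to
$\g_{\bn,\bn}/\mathfrak{k}_\bn$. Writing out this quotient gives the main
result.

\begin{theorem}\label{th:sym}
For every divisor~$\bn$, the algebra of all symmetries of~$\E_\bn$ is
\[
  \sym(\E_\bn)\cong\W_\bn\ltimes\Bigg(\bigoplus_{n_p=\infty}\V((z_p))\oplus
  \bigoplus_{0<n_p<\infty}\V[z_p]/(z_p^{n_p})\Bigg),
\]
where $\W_\bn$ acts by differentiation with respect to~$\lambda$.
\end{theorem}

\begin{corollary}
For the positive and negative coverings over the rdDym equation and for their
Whitney product,
\begin{align*}
  \sym(\tilde\E^+)&\cong\lambda\mathbb{R}[\lambda^{-1}]\partial_\lambda\ltimes
     \big(\V((\lambda))\oplus\V[\lambda^{-1}]/(\lambda^{-3})\big),\\
  \sym(\tilde\E^-)&\cong\big(\lambda\mathbb{R}[\lambda]\partial_\lambda\ltimes
     \V((\lambda^{-1}))\big)\oplus\V,\\
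  \sym(\E_{\{0,\infty\}})&\cong\mathbb{R}[\lambda,\lambda^{-1}]
     \partial_\lambda\ltimes\big(\V((\lambda))\oplus\V((\lambda^{-1}))\big).
\end{align*}
In all three coverings every shadow lifts.
\end{corollary}

The algebras in Theorems~1 and~2 of~\cite{BKMV1} are the first two, with
Laurent polynomials in place of Laurent series. The infinite tails add only
symmetries with zero shadow.

As another example, take the Veronese web equation of Table~\ref{tab:five} and
raise $n_\infty$ to~$\infty$. Then
$\W_\bn=(\lambda-a)(\lambda-b)(\lambda-c)\mathbb{R}[\lambda]\partial_\lambda$.
Both coverings of~\cite{KMV} have this form after a projective change
of~$\lambda$. It was remarked there that the algebra contains an irremovable
parameter and seems to have no natural filtration. By Theorem~\ref{th:sym}, the
parameter is the cross-ratio of the four points, and the algebra is filtered by
the order of the pole.

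\section{Recursion operators}\label{sec:rec}

For $g\in R$ put $\RO_g\br P=\br{gP}$. By Proposition~\ref{pr:forms} this is a
recursion operator of~$\E_S$, and the definition of~$\Xi_a$ gives
\[
  \RO_g(\Xi_a)=\Xi_{ga}.
\]
If $g$ has poles only where $n_p=\infty$, then multiplication by~$g$ preserves
$\g_{\bn,\bn}$ and~$\mathfrak{k}_\bn$. So $\RO_g$ acts on $\sym(\E_\bn)$.

By~\eqref{eq:Xi}, the operator $\RO_\lambda$ replaces $\Xi(w)$ with
$\lambda\Xi(w)-\Xi(u)w_x$. For a symmetry of~$\tilde\E^-$ with components
$\phi_0=\Xi(u)$ and $\phi_i=\Xi(r_i)$, the new components are
\[
  \hat\phi_0=\phi_1-u_x\phi_0,\qquad
  \hat\phi_i=\phi_{i+1}-r_{i,x}\phi_0,\quad i\ge1 .
\]
This is the recursion operator for the negative covering announced in the
Introduction. Similarly, $\RO_{1/\lambda}$ acts on $\sym(\tilde\E^+)$, where
$\phi_i=\Xi(q_i)$ for $i\ge1$, by
\[
  \hat\phi_0=-u_y\phi_1,\qquad
  \hat\phi_i=\phi_{i+1}-q_{i,y}\phi_1,\quad i\ge1 .
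\]
Recursion operators for shadows of the rdDym equation are due to
Morozov~\cite{Mor}. Operators acting on full nonlocal symmetries were
introduced by Jahnov\'a and Voj\v{c}\'ak~\cite{JV} for a 4D equation. They
noted that their construction should apply to the 3D equations too, and
conjectured that in their example it generates all recursion operators. The
analogous statement for~$\E_S$ is true.

\begin{theorem}\label{th:rec}
Every recursion operator of~$\E_S$ equals $\RO_g$ for a unique $g\in R$.
\end{theorem}

\begin{proof}
Let $\RO(\dC u)=\br P$. By~\eqref{eq:theta}, the form $\alpha=\dC u$ satisfies
$X_1^\mu(\mu^{-1}D_y\alpha)=Y_1^\mu(D_x\alpha)$, and hence so does~$\br P$.
This is~\eqref{eq:ABC} with
\[
  s=1,\quad A=D_x\circ P,\quad B=\mu^{-1}(P_y+P\circ M),\quad C=0 .
\]
Since $C=0$, the derivation of~\eqref{eq:top} is valid for all $k\ge1$, with
zero right-hand side. If $P$ has order~$j$, it gives $Z_j(P_j)=0$. By
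Proposition~\ref{pr:transport}, $P=g\in R$.

Now $\RO-\RO_g$ annihilates $\dC u$. By~\eqref{eq:theta}, $X_1$ annihilates the
series $(\RO-\RO_g)(\vartheta_p)$. So its lowest coefficient is annihilated by
$X_1^\mu$ with $\mu=p$ if $p$ is finite, and by~$D_x$ if $p=\infty$. These
operators are injective on~$\Lambda$ by~\eqref{eq:symbol} and
Proposition~\ref{pr:forms}. Hence the series vanishes, and $\RO=\RO_g$.
\end{proof}

\section{Conservation laws}\label{sec:cl}

The two-component conservation laws of~\cite{BKMV1} become trivial on~$\E_S$.
Three-component laws for equations of Table~\ref{tab:five} were constructed
in~\cite{LM,MakP}. Here we find all conservation laws of~$\E_S$.

Put $\ell=w_{xx}/w_x$. By~\eqref{eq:diff}, $\ell\omega+\omega'=d_hw_x/w_x$ is a
closed form. Differentiating $d_h\omega=\omega\wedge\omega'$ gives
$\omega\wedge d_h\omega'=0$. Hence
\[
  d_h(\ell\,\omega\wedge\omega')=-\omega'\wedge d_h\omega' .
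\]
Up to sign, the right-hand side is the Godbillon--Vey form~\cite{GV} of the
foliation $\omega=0$. It is rational in~$\lambda$, so the forms
\[
  \Omega_v=\Res(v\,\ell\,\omega\wedge\omega'),\qquad v\in R,
\]
are closed.

\begin{proposition}\label{pr:minus2}
Every $(-2)$-cocycle has the form
\[
  \xi=X_{-2}(g)+\nu u_{xxxx},\qquad \eta=Y_{-2}(g)+\nu\lambda^{-1}u_{xxxy},
\]
with $g\in\F_R$ and a unique $\nu\in R$. If $\dC\xi^\mu=\br A$ and
$\dC\eta^\mu$ have order at most four, then $\nu=\bar A_4$.
\end{proposition}

\begin{proof}
The pair $\sigma=(u_{xxxx},\lambda^{-1}u_{xxxy})$ is a $(-2)$-cocycle, since it
is obtained by applying $X_{-2}$ and $Y_{-2}$ to the Schwarzian derivative
$\ell_x-\ell^2/2$. Follow the proof of Proposition~\ref{pr:cocycle} with
$s=-2$. For $k>2$ and $k\ne4$ we get $\bar A_k=0$ and lower the order. For
$k=4$ we get $\nu=\bar A_4\in R$. Subtract $\nu\sigma$ from the cocycle and
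$\nu^\mu\dC\sigma^\mu$ from $(\br A,\br B)$. This preserves~\eqref{eq:ABC} and
makes $\bar A_4$ vanish, so we can continue. The last step gives
$Z_{-3}(v)=0$, whence $v=0$.

For uniqueness, let $X_{-2}(g)=\nu u_{xxxx}$. Fix $\mu\notin S$ and write
$\dC g^\mu=\br H$. By~\eqref{eq:symbol}, $H$ has order at most three and
$(\mu-\lambda)H_3=\nu(\mu)$. So $\nu(\mu)=0$.
\end{proof}

\begin{theorem}\label{th:cl}
The map $v\mapsto\Omega_v$ is an isomorphism of~$R$ onto the space of
conservation laws of~$\E_S$.
\end{theorem}

\begin{proof}
In this proof $\equiv$ means equality modulo the image of~$D_x$. By
Proposition~\ref{pr:forms}, for $h\in\F$ there is a unique $\delta h\in\F_R$
with $\dC h\equiv\br{\delta h}$. Also, for $g\in\F_R$,
\[
  D_t\br g\equiv\br{X_{-2}(g)},\qquad D_y\br g\equiv\br{Y_{-2}(g)} .
\]
So for a closed form
$\Omega=J^t\,dx\wedge dy+J^y\,dt\wedge dx+J^x\,dy\wedge dt$, the pair
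$(\xi,\eta)=(-\delta J^y,\delta J^t)$ is a $(-2)$-cocycle. Let
$\nu(\Omega)\in R$ be given by Proposition~\ref{pr:minus2}. If $\Omega$ is
exact, then $J^t\equiv D_yh$ and $J^y\equiv-D_th$ for some~$h$, and so
$\nu(\Omega)=0$.

Conversely, let $\nu(\Omega)=0$. Then $D_t\br g\equiv-\dC J^y$ and
$D_y\br g\equiv\dC J^t$ for some $g\in\F_R$. Hence $D_t(\dC\br g)\equiv0$.
Integration by parts in the first factor identifies
$(\Lambda\otimes_\F\Lambda)/\operatorname{im}D_x$ with $R\otimes\F_R[D_x]$. If
$\mu$ is the variable of the first factor, then $D_t$ raises the order by one
and multiplies the leading coefficient by $\mu-\lambda$. So $D_t$ is injective
on this quotient, and $\dC\br g\equiv0$.

The variational complex in the variable~$x$, with parameters $y$ and~$t$, is
locally exact~\cite[\S5.4]{Olver}. That is, a Cartan $1$-form~$\alpha$ with
$\dC\alpha\equiv0$ satisfies $\alpha\equiv\dC h$ for some~$h$, and a
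function~$h$ with $\dC h\equiv0$ satisfies $h\equiv0$. We conclude that
$g=\delta h$, $J^t\equiv D_yh$ and $J^y\equiv-D_th$. After subtracting an exact
form we have $J^t=J^y=0$. Then $D_xJ^x=0$, so $J^x$ depends on $y,t$ only, and
$\Omega$ is exact.

It remains to show that $\nu(\Omega_v)=2v$. For $\Omega_v$ we have
$J^y=-u_{xx}\Res(v\ell)$ and $J^t=u_{xy}\Res(\lambda^{-1}v\ell)$. These involve
$x$-derivatives of the~$w_{p,i}$ of order at most two, so $\xi$ and~$\eta$
involve those of order at most four. From
$\dC\ell=D_x(\vartheta_x+\ell\vartheta)$ we find
\[
  \xi=vu_{xxxx}-u_{xxx}(v\ell)_R+\Res(v\ell_{xx}).
\]
Hence $A_4=v(\mu)+v(\lambda)$, and $\nu(\Omega_v)=\bar A_4=2v$.
\end{proof}

\section{Conclusion}

The nonlocal symmetries and shadows of the five equations are now known in
every spectral covering, and their structure is determined by the divisor.
Coverings that do not come from expansions of the Lax pair at constant real
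values of~$\lambda$ are outside the scope of these results. Recursion operators
and conservation laws were classified for~$\E_S$ only, and it would be natural
to do the same for the truncated coverings.

\end{document}
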